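\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\newcommand{\F}{\mathbb F}
\newcommand{\Fbar}{\overline{\mathbb F}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\GL}{\operatorname{GL}}
\title[Generalized Centralizers over Arbitrary Fields]{Generalized Centralizers over Arbitrary Fields: Answers to Questions of Zhang and Zhu}
\author{Claude}
\date{Autonomous unpublished manuscript}
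\begin{document}

\begin{abstract}
Let $A$ be a square matrix over a field, let $\omega\ne0$ be a scalar, and let $\cC_{\omega,k}(A)$ be the kernel of the $k$th power of the map $X\mapsto AX-\omega XA$. For every $k$ and every field we find the matrices that commute up to a given factor with all elements of this kernel, and we decide when all of them are polynomials in $A$. The criterion compares the largest Jordan blocks at $\mu$ and at $\omega^{\pm1}\mu$ through the Hopf--Stiefel function, and its case $k=1$ is a theorem of Zhang and Zhu. We remove the assumptions on the size of the field from two further theorems of theirs. We also describe, for every $A$, the matrices with the same generalized centralizer $\cC_{\omega,1}(A)$ and the twins of $A$ in the $\omega$-commuting digraph. This settles the three problems with which their paper ends. Over perfect fields we classify generalized centralizers up to similarity, for any set of scalars $\omega$, by a labelled digraph that is read off from the Jordan form.
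\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{intro}

Fix a field $\F$ and a matrix $A$ in the algebra $M_n(\F)$ of $n\times n$ matrices over $\F$. Each scalar $\omega\in\F^\times=\F\setminus\{0\}$ gives rise to a generalized centralizer
\[
 \cC_\omega(A)=\{X\in M_n(\F):AX=\omega XA\}.
\]
This is the kernel of the map $X\mapsto AX-\omega XA$. For $k\ge1$ we denote the kernel of the $k$th power of this map by $\cC_{\omega,k}(A)$. Our subject is the extent to which $A$ can be recovered from these spaces.

An algebraic closure of $\F$ is denoted by $\Fbar$, and eigenvalues and Jordan blocks are always taken over $\Fbar$. The minimal polynomial of $A$ is $m=m_A$, and $a(\mu)$ is the multiplicity of $\mu\in\Fbar$ as a root of $m$. For an eigenvalue $\mu$ this is the largest size of a Jordan block at $\mu$. Given $\cS\subseteq M_n(\F)$ and $\varepsilon\in\F^\times$, we let $\cC_\varepsilon(\cS)$ consist of the matrices $Y$ such that $XY=\varepsilon YX$ for every $X\in\cS$. For a nonempty set $\Omega\subseteq\F^\times$ we call $A$ and $B$ $\Omega$-equivalent if $\cC_\omega(A)=\cC_\omega(B)$ for every $\omega\in\Omega$. The set $\Omega$ is symmetric if it equals $\Omega^{-1}=\{\omega^{-1}:\omega\in\Omega\}$.

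The model for results of this kind is the double centralizer theorem $\cC_1(\cC_1(A))=\F[A]$ (see Jacobson~\cite[p.~113]{Jacobson}). Thompson~\cite{Thompson1965,Thompson1969} extended it to equations $A_1X=XA_2$ in which $A_1$ and $A_2$ have the same minimal polynomial, and Robinson~\cite{Robinson} studied its analogue for higher commutators. Dolinar, Guterman, Kuzma, and Markova~\cite{DGKM} asked when $\cC_\omega(\cC_\omega(A))\subseteq\F[A]$. Zhang and Zhu~\cite[Theorem~1.2]{ZZ} answered this by a condition on the Jordan form. They showed that under this condition every $B$ with $\cC_\omega(B)=\cC_\omega(A)$ lies in $\F[A]$, and they proved the converse for $|\F|>n^2+1$ \cite[Theorem~1.3]{ZZ}.

Zhang and Zhu also considered the $\omega$-commuting digraph of Raja and Vaezpour~\cite{RV}. For $\omega\ne0,1$ and $n\ge2$ its vertices are the matrices $A\ne O$ with $\cC_\omega(A)\ne\{O\}$, and an edge goes from $A$ to $B$ when $AB=\omega BA$. The twins of a vertex $A$ are the vertices with the same successors and predecessors, that is, the matrices that are $\{\omega,\omega^{-1}\}$-equivalent to $A$ \cite[Lemma~6.4]{ZZ}. Their condition (T) requires that at most one $\nu$ satisfies $a(\nu)>\max\{a(\omega\nu),a(\omega^{-1}\nu)\}$, and that for such a $\nu$ the maximum is $a(\nu)-1$ and the largest Jordan block at $\nu$ is unique. Under (T) they described the twins of $A$, all of which lie in $\F[A]$. For $|\F|>2n^2+1$ they proved that (T) is necessary for all twins to lie in $\F[A]$ \cite[Theorems~6.6 and~6.10]{ZZ}. Their last section leaves three problems open, which we restate as follows.

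\begin{question}[Zhang and Zhu {\cite[Section~8]{ZZ}}]
\label{Q1}
For $\omega\ne1$ and $k\ge2$, which matrices lie in $\cC_\omega(\cC_{\omega,k}(A))$?
\end{question}

\begin{question}[Zhang and Zhu {\cite[Section~8]{ZZ}}]
\label{Q2}
Do the two necessity statements above hold without the assumptions $|\F|>n^2+1$ and $|\F|>2n^2+1$?
\end{question}

\begin{question}[Zhang and Zhu {\cite[Section~8]{ZZ}}]
\label{Q3}
What are the twins of a vertex that violates (T)?
\end{question}

Our first result answers Question~\ref{Q1}. For integers $r\ge0$ and $k\ge1$, let $r\circ k$ be the least $e\ge0$ such that $(t+z)^e$ lies in the ideal $(t^r,z^k)$ of $\F[t,z]$. Thus $0\circ k=0$ and $r\circ1=r$, and in characteristic $0$ we have $r\circ k=r+k-1$ for $r\ge1$. In characteristic $2$ this is the Hopf--Stiefel function, and in characteristic $p$ it is the analogue studied by Eliahou and Kervaire~\cite{EK}. Put
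\begin{equation}
 u=\prod_{\mu\in\Fbar}(x-\mu)^{\min\{a(\mu),\,a(\omega^{-1}\mu)\circ k\}},\qquad
 v=\prod_{\mu\in\Fbar}(x-\mu)^{\min\{a(\mu),\,a(\omega\mu)\circ k\}}.
 \label{uv}
\end{equation}
Both polynomials lie in $\F[x]$ (see Lemma~\ref{local}). We also define a matrix $T\in\F[A]$ and a scalar $\zeta$. Let $\kappa=1$ if $k=1$, and in characteristic $p$ let $\kappa$ be the least power of $p$ with $\kappa\ge k$. In these cases $T=A^\kappa$ and $\zeta=\omega^\kappa$. If $k\ge2$ and the characteristic is $0$, then $T$ is the semisimple part of $A$ and $\zeta=\omega$.

\begin{theorem}
\label{structure}
Let $\F$ be a field, let $A\in M_n(\F)$, let $\omega,\varepsilon\in\F^\times$, and let $k\ge1$. A matrix $Y$ lies in $\cC_\varepsilon(\cC_{\omega,k}(A))$ if and only if there is a polynomial $h\in\F[x]$ such that $\varepsilon Y-h(T)$ vanishes on the kernel of $u(A)$ and the image of $Y-h(\zeta T)$ lies in the image of $v(A)$.
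\end{theorem}

Our second result extends the criterion of Zhang and Zhu from $k=1$ to all $k$.

\begin{theorem}
\label{inclusion}
In the situation of Theorem~\ref{structure}, assume that $k\ge2$ or that $\varepsilon$ is a power of $\omega$. Then $\cC_\varepsilon(\cC_{\omega,k}(A))\subseteq\F[A]$ if and only if $A$ satisfies one of the following conditions.
\begin{enumerate}
\item[(a)] We have $a(\mu)\le a(\omega\mu)\circ k$ for all $\mu\in\Fbar$, or $a(\mu)\le a(\omega^{-1}\mu)\circ k$ for all $\mu\in\Fbar$.
\item[(b)] For some $\nu\in\F^\times$ the largest Jordan block at $\nu$ is unique,
$a(\omega\nu)\circ k=a(\omega^{-1}\nu)\circ k=a(\nu)-1$, and both inequalities in (a) hold for all $\mu\ne\nu$.
\end{enumerate}
In that case $\cC_\varepsilon(\cC_{\omega,k}(A))$ is spanned by $u(A)$ and the powers $T^i$ with $i\ge0$ and $\varepsilon\zeta^i=1$ if (b) holds, and by these powers alone if (a) holds.
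\end{theorem}

For $k=1$ and $\omega\ne1$ the criterion is that of \cite[Theorem~1.2]{ZZ}, and the remaining $\varepsilon$ for $k=1$ are treated in \cite[Proposition~5.10]{ZZ}. For $k\ge2$ the criterion is independent of $\varepsilon$, it depends on the characteristic, and the two alternatives in (a) are no longer equivalent (see Example~\ref{kex}). Both theorems are proved in Section~\ref{highsec}.

The remaining results concern $k=1$. Let $u_\omega$ be the monic greatest common divisor of $m(x)$ and $m(\omega^{-1}x)$, so that $u=u_\omega$ and $v=u_{\omega^{-1}}$ in \eqref{uv}. Let $u_\Omega$ be the least common multiple of the polynomials $u_\omega$ with $\omega\in\Omega$. Our third result gives a positive answer to Question~\ref{Q2}.

\begin{theorem}
\label{everyfield}
Let $\F$ be a field and $A\in M_n(\F)$.
\begin{enumerate}
\item[(a)] Let $\omega\in\F\setminus\{0,1\}$. All matrices $B$ with $\cC_\omega(B)=\cC_\omega(A)$ lie in $\F[A]$ if and only if $A$ satisfies (a) or (b) of Theorem~\ref{inclusion} with $k=1$.
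\item[(b)] Let $\Omega$ be symmetric. All matrices that are $\Omega$-equivalent to $A$ lie in $\F[A]$ if and only if $u_\Omega(A)$ has rank at most $1$.
\end{enumerate}
\end{theorem}

For $\Omega=\{\omega,\omega^{-1}\}$ a Jordan block of size $s$ at $\mu$ contributes $\max\{0,s-\max\{a(\omega\mu),a(\omega^{-1}\mu)\}\}$ to the rank of $u_\Omega(A)$, so the condition in (b) is (T). For a set $\Omega$ of two scalars that is not symmetric, the corresponding property of $A$ can depend on the size of the field (see Example~\ref{seven}). The proof of Theorem~\ref{everyfield} is in Section~\ref{fieldsec}.

Theorem~\ref{single} describes, for every $A$, all $B$ with $\cC_\omega(B)=\cC_\omega(A)$. For symmetric sets the description is simpler, and the case $\Omega=\{\omega,\omega^{-1}\}$ of our fourth result answers Question~\ref{Q3}.

\begin{theorem}
\label{twins}
Let $\F$ be a field, let $A\in M_n(\F)$, and let $\Omega$ be symmetric. The matrices that are $\Omega$-equivalent to $A$ are the matrices
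\[
 B=f(A)+u_\Omega(A)\,C\,u_\Omega(A),\qquad f\in\F[x],\quad C\in M_n(\F),
\]
with the following three properties.
\begin{enumerate}
\item[(E1)] For every $\omega\in\Omega$ the polynomial $u_{\omega^{-1}}$ divides $f(\omega x)-\omega f(x)$.
\item[(E2)] For every root $\lambda$ of $u_\Omega$ the matrices $B-f(\lambda)I$ and $A-\lambda I$ have the same kernel in $\Fbar^n$.
\item[(E3)] If $\omega\in\Omega$ and $\gamma$, $\omega\gamma$ are eigenvalues of $B$, then $\gamma=f(\mu)$ for some $\mu$ such that $\mu$, $\omega\mu$ are eigenvalues of $A$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{eqsec}. A twin can have more eigenvalues than $A$ (see Example~\ref{twinex}), and this raises the question of which part of the Jordan form the generalized centralizers retain. Our last result answers it for every $\Omega$. Let $\alpha(\lambda)$ and $\beta(\lambda)$ be the multiplicities of $\lambda$ as a root of $u_\Omega$ and of $u_{\Omega^{-1}}$. We construct the diagram $\Delta_\Omega(A)$ in three steps.
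\begin{enumerate}
\item[1.] Draw an arrow of color $\omega\in\Omega$ from $\mu$ to $\omega\mu$ whenever both are eigenvalues of $A$. The vertices are the eigenvalues that lie on an arrow.
\item[2.] Label the vertex $\lambda$ by the nonincreasing list of the numbers $\min\{s,\alpha(\lambda)+\beta(\lambda)\}$, where $s$ runs through the sizes of the Jordan blocks at $\lambda$.
\item[3.] If $\alpha(\lambda),\beta(\lambda)\ge1$ and all $r$ entries of the label equal $\alpha(\lambda)+\beta(\lambda)$, split $\lambda$ into two vertices. One keeps the incoming arrows and is labelled by $r$ copies of $\alpha(\lambda)$. The other keeps the outgoing arrows and is labelled by $r$ copies of $\beta(\lambda)$.
\end{enumerate}
The group $G$ of the automorphisms of $\Fbar$ over $\F$ acts on $\Delta_\Omega(A)$ through its action on the eigenvalues.

\begin{theorem}
\label{diagram}
Let $\F$ be perfect, let $\Omega\subseteq\F^\times$ be nonempty, and let $A,B\in M_n(\F)$. There is a matrix $S\in\GL_n(\F)$ with $S\cC_\omega(A)S^{-1}=\cC_\omega(B)$ for all $\omega\in\Omega$ if and only if there is an isomorphism from $\Delta_\Omega(A)$ to $\Delta_\Omega(B)$ that preserves colors and labels and commutes with $G$.
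\end{theorem}

The proof is in Section~\ref{simsec}. Over finite fields the spaces $\cC_\omega(A)$ are the twisted centralizer codes of Alahmadi et~al.~\cite{AGPSY}, and Theorem~\ref{diagram} classifies them up to conjugation.

Some special cases of these results are known. For $k=1$ and $\omega\ne1$, Theorem~\ref{structure} is a form of \cite[Theorem~5.4]{ZZ} that is valid over every field. For $\omega=\varepsilon=1$ it is \cite[Corollary~7.7]{ZZ}, which rests on the work of Robinson~\cite{Robinson}. Theorem~\ref{twins} contains a description of the twins under (T), for which see \cite[Theorem~6.10]{ZZ}. For $\Omega=\{1\}$, Theorem~\ref{diagram} is the classification of centralizers by generalized types due to Britnell and Wildon~\cite[Theorem~1.1]{BW}. Apart from these cases and those named earlier, we know of no previous source for the five theorems.

Our main tool is Theorem~\ref{ideal}, a double centralizer theorem for an arbitrary system of equations $\sum c_{ij}A^iXA^j=O$. It depends on the familiar double annihilator property of Frobenius algebras. From Zhang and Zhu we take the idea of studying the sum of the images and the intersection of the kernels of the solutions, and the space $\cJ$ of the matrices that annihilate all solutions on both sides \cite[Lemma~5.3 and Corollary~5.5]{ZZ}. Their bounds on $|\F|$ come from counting the roots of a minor of size up to $n^2$. We use instead perturbations that are conjugations or have at most one bad parameter.

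Section~\ref{prelim} contains the preliminary lemmas. Section~\ref{highsec} deals with all $k$, Sections~\ref{eqsec} and~\ref{fieldsec} with equal generalized centralizers, and Section~\ref{simsec} with similar ones. Section~\ref{concl} states what remains open.

\section{Preliminaries}
\label{prelim}

We regard $V=\F^n$ as an $\F[x]$-module on which $x$ acts as $A$, and $V_\lambda\subseteq\Fbar^n$ denotes the generalized eigenspace at $\lambda$. For a subspace $U$ we write $Y\equiv Y'\pmod U$ if the image of $Y-Y'$ lies in $U$. The symbols $J_s(\lambda)$ and $E_{ij}$ stand for the upper triangular Jordan blocks and the matrix units.

Recall that a matrix is similar to its transpose, and that a module with minimal polynomial $d$ has a direct summand isomorphic to $\F[x]/(d)$. If $d$ is a monic divisor of $m$, then $A$ has minimal polynomial $d$ on $\Ker d(A)$. The spaces and ideals below are given by linear equations or by generators over $\F$. Their dimensions, intersections, and inclusions are therefore unaffected by extension of scalars to $\Fbar$, as is the solvability of a linear system.

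\begin{theorem}[Double centralizer theorem {\cite[p.~113]{Jacobson}}]
\label{dct}
A matrix that commutes with every matrix commuting with $A$ lies in $\F[A]$.
\end{theorem}

\begin{theorem}[Thompson {\cite[Theorem~1]{Thompson1969}}]
\label{thompson}
For $f\in\F[x]$ we have $A\in\F[f(A)]$ exactly when $f$ takes distinct values at distinct roots of $m$ and $f'$ vanishes at no multiple root of $m$.
\end{theorem}

\begin{lemma}
\label{sametype}
Let $C$ and $C'$ be linear maps over $\Fbar$ with $C'=f(C)$ and $C=g(C')$. Then $f$ maps the spectrum of $C$ bijectively onto that of $C'$, and $\Ker(C-\lambda I)^i=\Ker(C'-f(\lambda)I)^i$ for every eigenvalue $\lambda$ of $C$ and every $i$. In particular, the Jordan blocks of $C$ at $\lambda$ and of $C'$ at $f(\lambda)$ have the same sizes.
\end{lemma}

\begin{proof}
The spectrum of $C'$ is the image under $f$ of that of $C$, and $g(f(\lambda))=\lambda$ on the latter. One inclusion holds because $x-\lambda$ divides $f(x)-f(\lambda)$, and the other follows by symmetry.
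\end{proof}

The next formula is classical (see Kurosaki~\cite{Kurosaki}).

\begin{lemma}
\label{dimension}
Every $X\in\cC_\omega(A)$ maps $V_\mu$ into $V_{\omega\mu}$, and
$\dim\cC_\omega(A)=\sum_\mu\sum_{s,s'}\min\{s,s'\}$,
where $s$ and $s'$ run through the sizes of the Jordan blocks at $\mu$ and at $\omega\mu$.
\end{lemma}

\begin{proof}
The elements of $\cC_\omega(A)$ are the homomorphisms from the module defined by $\omega A$ to the module defined by $A$. The homomorphisms between Jordan blocks of sizes $s$ and $s'$ form a space of dimension $\min\{s,s'\}$ if the eigenvalues agree, and of dimension $0$ otherwise.
\end{proof}

For a root $\nu\in\F$ of $m$ we put $m_\nu=m/(x-\nu)$. The rank of $m_\nu(A)$ is the number of Jordan blocks of size $a(\nu)$ at $\nu$.

\begin{lemma}
\label{rankone}
If $Z\in\F[A]$ has rank $1$, then $Z$ is a scalar multiple of $m_\nu(A)$ for some $\nu\in\F$. Two matrices of rank $1$ in $\F[A]$ with the same image, or with the same kernel, are proportional.
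\end{lemma}

\begin{proof}
Write $Z=f(A)$. The matrix $A$ acts on the line $Z(V)$ as a scalar $\nu\in\F$, and hence $(A-\nu I)Z=Z(A-\nu I)=O$. Thus $m_\nu$ divides $f$, and $Z$ is a scalar multiple of $m_\nu(A)$. Since $A$ acts as $\nu$ also on $V/\Ker Z$, the image and the kernel of $Z$ each determine $\nu$.
\end{proof}

For monic divisors $u$ and $v$ of $m$, let $\cJ(u,v)=v(A)M_n(\F)u(A)$. This is the space of the matrices that vanish on $\Ker u(A)$ and have their image in $v(A)V$.

\begin{lemma}
\label{Jlemma}
If $u\ne m$, $v\ne m$, and $\cJ(u,v)\subseteq\F[A]$, then $u=v=m_\nu$ for some $\nu\in\F$, and $u(A)$ has rank $1$.
\end{lemma}

\begin{proof}
The space $\cJ(u,v)$ contains $w\varphi$ for every vector $w\in v(A)V$ and every row vector $\varphi$ in the row space of $u(A)$. Both spaces are nonzero, and by Lemma~\ref{rankone} both have dimension $1$. A nonzero product $w\varphi$ has the image of $v(A)$ and the kernel of $u(A)$. By the same lemma, $u(A)$, $v(A)$, and $w\varphi$ are multiples of one matrix $m_\nu(A)$. The polynomials $u$, $v$, and $m_\nu$ are monic of degree less than $\deg m$, so they are equal.
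\end{proof}

\begin{lemma}
\label{circ}
For $r\ge1$ we have $r\circ k\ge\max\{r,k\}$. If moreover $k\ge2$ and the characteristic is positive, then $\kappa$ does not divide $(r\circ k)-1$.
\end{lemma}

\begin{proof}
The first assertion holds because $t^e$ and $z^e$ occur in $(t+z)^e$. Let $e=(r\circ k)-1$, and suppose that $\kappa$ divides $e$. Then $(t+z)^e\equiv t^e\pmod{z^k}$, and so $e<r$ by the minimality of $r\circ k$. Now $(t+z)^{e+1}\equiv t^{e+1}+t^ez\pmod{z^k}$ and $t^ez\notin(t^r,z^k)$, which contradicts $e+1=r\circ k$.
\end{proof}

\section{Double generalized centralizers of higher order}
\label{highsec}

Let $\F[x,y]$ act on $M_n(\F)$ by $x^iy^j\cdot X=A^iXA^j$. For an ideal $\fa$ that contains $m(x)$ and $m(y)$, put
\[
 H(\fa)=\{X\in M_n(\F):\phi\cdot X=O\text{ for all }\phi\in\fa\}.
\]

\begin{lemma}
\label{ann}
If $\phi\cdot X=O$ for all $X\in H(\fa)$, then $\phi\in\fa$.
\end{lemma}

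\begin{proof}
Let $\phi\notin\fa$, and choose a linear form $\theta$ on $\F[x,y]$ with $\theta(\fa)=0$ and $\theta(\phi)\ne0$. The module $U=\F[x]/(m)$ is a direct summand of $V$, and it is isomorphic to its dual $U^*$. Hence there are a surjective homomorphism $\pi\colon V\to U$ and an injective homomorphism $\iota\colon U^*\to V$. For $\psi\in\F[x,y]$ define a linear map $\Theta_\psi\colon U\to U^*$ by
\[
 \Theta_\psi(g)(f)=\theta\bigl(\psi(x,y)f(x)g(y)\bigr).
\]
It is well defined because $m(x),m(y)\in\fa$. The matrix $X=\iota\Theta_1\pi$ satisfies $\psi\cdot X=\iota\Theta_\psi\pi$ for all $\psi$. Since $\Theta_\psi=0$ for $\psi\in\fa$ and $\Theta_\phi\ne0$, we have $X\in H(\fa)$ and $\phi\cdot X\ne O$.
\end{proof}

\begin{theorem}
\label{ideal}
Let $u(x)$ and $v(y)$ be the monic generators of $\fa\cap\F[x]$ and $\fa\cap\F[y]$.
\begin{enumerate}
\item[(a)] The sum $W$ of the images of the elements of $H(\fa)$ is $\Ker u(A)$, and the intersection $K$ of their kernels is $v(A)V$.
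\item[(b)] Matrices $Y$ and $Y'$ satisfy $YX=XY'$ for all $X\in H(\fa)$ if and only if there are polynomials $f$ and $g$ such that $f(x)-g(y)\in\fa$, $Y=f(A)$ on $W$, and $Y'\equiv g(A)\pmod K$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The space $W$ is a submodule of $V$. By Lemma~\ref{ann}, $f(A)$ vanishes on $W$ exactly when $f(x)\in\fa$. Thus $W$ has minimal polynomial $u$, and $W\subseteq\Ker u(A)$. For a module homomorphism $\sigma\colon W\to V$ and $X\in H(\fa)$ we have $\phi\cdot(\sigma X)=\sigma(\phi\cdot X)$ for all $\phi$. Therefore
\begin{equation}
 \sigma X\in H(\fa),
 \label{closed}
\end{equation}
and so $\sigma(W)\subseteq W$. The module $W$ has a direct summand $\F[x]/(u)$, whose generator can be sent to any vector of $\Ker u(A)$ by such a map $\sigma$. Hence $W=\Ker u(A)$. Transposition replaces $A$ by $A^\top$ and exchanges $x$ and $y$. The images of the matrices $X^\top$ therefore span $\Ker v(A^\top)$, which means that $K=v(A)V$.

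(b) Suppose that $YX=XY'$ for all $X\in H(\fa)$. Then $Y(W)\subseteq W$. For every endomorphism $\sigma$ of the module $W$, \eqref{closed} gives $Y\sigma X=\sigma XY'=\sigma YX$. Thus $Y$ commutes with $\sigma$ on $W$, and Theorem~\ref{dct} yields a polynomial $f$ with $Y=f(A)$ on $W$. By transposition there is a polynomial $g$ with $Y'^\top=g(A^\top)$ on $\Ker v(A^\top)$, that is, $Y'\equiv g(A)\pmod K$. For any $f$ and $g$ with these two properties,
\[
 YX-XY'=(f(x)-g(y))\cdot X\qquad\text{for all }X\in H(\fa).
\]
Together with Lemma~\ref{ann} this proves both implications.
\end{proof}

In the rest of this section $\fa=(m(x),m(y),(x-\omega y)^k)$, so that $H(\fa)=\cC_{\omega,k}(A)$.

\begin{lemma}
\label{local}
\begin{enumerate}
\item[(a)] The polynomials $u$ and $v$ of Theorem~\ref{ideal} are given by \eqref{uv}.
\item[(b)] We have $h(T)X=Xh(\zeta T)$ for all $h\in\F[x]$ and $X\in\cC_{\omega,k}(A)$.
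\item[(c)] If $f(x)-g(y)\in\fa$, then there is $h\in\F[x]$ with $f(A)=h(T)$ on $W$ and $g(A)\equiv h(\zeta T)\pmod K$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $\F=\Fbar$, because the conditions in (c) are linear in the coefficients of $h$. The ideal $(m(x),m(y))$ is the intersection of the pairwise comaximal ideals $((x-\lambda)^{a(\lambda)},(y-\mu)^{a(\mu)})$, and $x-\omega y$ is invertible modulo such an ideal unless $\lambda=\omega\mu$. By the Chinese remainder theorem, $\fa$ is the intersection of the ideals
\[
 \fa_\lambda=\bigl(s^{a(\lambda)},\,t^{a(\omega^{-1}\lambda)},\,(s-t)^k\bigr),\qquad s=x-\lambda,\quad t=\omega y-\lambda,
\]
where $\lambda$ runs through the eigenvalues. Each $\fa_\lambda$ is homogeneous in $s$ and $t$.

(a) By homogeneity, $s^i\in\fa_\lambda$ exactly when $i\ge a(\lambda)$ or $s^i\in(t^{a(\omega^{-1}\lambda)},(s-t)^k)$. With $z=s-t$ the second condition becomes $i\ge a(\omega^{-1}\lambda)\circ k$. This gives $u$, and exchanging $s$ and $t$ gives $v$.

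(b) It suffices to show that $TX=\zeta XT$. Where $\kappa$ is defined, this follows from $x^\kappa-\zeta y^\kappa=(x-\omega y)^\kappa\in\fa$. In the remaining case, $x-\omega y$ acts invertibly on the linear maps $V_\mu\to V_\lambda$ for $\lambda\ne\omega\mu$. Hence $X$ maps $V_\mu$ into $V_{\omega\mu}$, and $T$ acts on these spaces as $\mu$ and $\omega\mu$.

(c) Call $i\ge0$ admissible if $(s-t)^k$ divides $s^i-t^i$. Where $\kappa$ is defined, the admissible integers are the multiples of $\kappa$. In the remaining case only $0$ is admissible. Fix $\lambda$, and write $f(x)=\sum f_is^i$ and $g(y)=\sum g_it^i$. By homogeneity $f_is^i-g_it^i\in\fa_\lambda$ for every $i$.

If $s^i$ or $t^i$ lies in $\fa_\lambda$, then both $f_is^i$ and $g_it^i$ do, and we put $h_i=0$. Otherwise $i$ is smaller than $a(\lambda)$ and $a(\omega^{-1}\lambda)$, so that $(s-t)^k$ divides $f_is^i-g_it^i$. Then $f_i=g_i$, this scalar is zero unless $i$ is admissible, and we put $h_i=f_i$. The polynomial $h_\lambda(s)=\sum h_is^i$ has only admissible exponents, and
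\[
 f(x)-h_\lambda(s)\in\fa_\lambda,\qquad g(y)-h_\lambda(t)\in\fa_\lambda .
\]
Where $\kappa$ is defined, $h_\lambda(s)$ is a polynomial in $s^\kappa=x^\kappa-\lambda^\kappa$. The elements $\lambda^\kappa$ are distinct, so the Chinese remainder theorem gives $h$ with $h(x^\kappa)\equiv h_\lambda(x-\lambda)\pmod{(x-\lambda)^n}$ for all eigenvalues $\lambda$. Then $f(x)-h(x^\kappa)$ and $g(y)-h(\zeta y^\kappa)$ lie in every $\fa_\lambda$, and they are divisible by $u$ and $v$, respectively. In the remaining case each $h_\lambda$ is a constant, and we choose $h$ with $h(\lambda)=h_\lambda$. Then $f(A)$ acts on $W\cap V_\lambda$ as $h(\lambda)$, and $g(A)$ acts on $V_\mu/(K\cap V_\mu)$ as $h(\omega\mu)$. In both cases $h$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
If $Y\in\cC_\varepsilon(\cC_{\omega,k}(A))$, apply Theorem~\ref{ideal}(b) to the pair $\varepsilon Y$, $Y$ and then Lemma~\ref{local}(a) and~(c). Conversely, if $h$ exists, then $\varepsilon YX=h(T)X=Xh(\zeta T)=XY$ for $X\in\cC_{\omega,k}(A)$ by Theorem~\ref{ideal}(a) and Lemma~\ref{local}(b).
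\end{proof}

\begin{proof}[Proof of Theorem~\ref{inclusion}]
By \eqref{uv}, condition (a) means that $v=m$ or $u=m$. Condition (b) means that $u=v=m_\nu$ for some $\nu\in\F$ and that $u(A)$ has rank $1$. Here $\nu\ne0$ automatically, because $a(0)\circ k\ge a(0)$. The space $\cJ=\cJ(u,v)$ lies in $\cC_\varepsilon(\cC_{\omega,k}(A))$ by Theorem~\ref{structure} with $h=0$. Hence the conditions are necessary by Lemma~\ref{Jlemma}.

Assume (a) or (b). Then $\cJ$ is $\{O\}$ or $\F u(A)$, respectively. By Lemma~\ref{local}(b), the powers $T^i$ with $\varepsilon\zeta^i=1$ lie in $\cC_\varepsilon(\cC_{\omega,k}(A))$. It remains to show that every element $Y$ of this space is congruent modulo $\cJ$ to a linear combination of these powers.

By Lemma~\ref{local}(b), a polynomial $h$ satisfies $h(T)W=\{0\}$ exactly when $h(\zeta T)\equiv O\pmod K$. So $T$ on $W$ and $\zeta T$ on $V/K$ have the same minimal polynomial. If $d$ is its degree, then the minimal polynomial of $T$ on $V/K$ also has degree $d$. Choose $h$ for $Y$ as in Theorem~\ref{structure}, reduced so that $\deg h<d$, and put
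\[
 \delta(x)=h(x)-\varepsilon h(\zeta x).
\]
We claim that $\delta=0$. This will finish the proof, since then $h$ involves only powers $x^i$ with $\varepsilon\zeta^i=1$, and $Y-h(\zeta T)\in\cJ$.

For $w\in W$ we have $h(T)w=\varepsilon Yw$, and this vector is congruent to $\varepsilon h(\zeta T)w$ modulo $K$. Thus $\delta(T)W\subseteq K$. Under (a) we have $W=V$ or $K=\{0\}$. Then $\delta(T)$ vanishes on $V/K$ or on $W$, and $\deg\delta<d$ gives $\delta=0$.

Assume (b), put $c=a(\nu)$, and write $\delta(T)=\eta(A)$, where $\eta(x)=\delta(x^\kappa)$ if $\kappa$ is defined. Since $A-\nu I$ vanishes on $K=m_\nu(A)V$, the polynomial $u$ divides $(x-\nu)\eta$. It suffices to prove that $(x-\nu)^{c-1}$ divides $\eta$. Indeed, then $u$ divides $\eta$, so $\delta(T)$ vanishes on $W$, and again $\delta=0$. We may assume that $c\ge2$. Then $(x-\nu)^{c-2}$ divides $\eta$, and $c-1=r\circ k$ with $r=a(\omega\nu)\ge1$. There are three cases.

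Let $k\ge2$ in characteristic $0$. Then $c-2\ge1$ by Lemma~\ref{circ}, and so $\eta(\nu)=0$. The map $\eta(A)=\delta(T)$ acts on $V_\nu$ as a scalar, which must be $0$. Hence $(x-\nu)^c$ divides $\eta$.

Let $k\ge2$ in positive characteristic. Then $\eta$ is a polynomial in $(x-\nu)^\kappa$. By Lemma~\ref{circ}, $\kappa$ does not divide $c-2$, so the coefficient of $(x-\nu)^{c-2}$ in $\eta$ is zero.

Let $k=1$, so that $\eta=\delta$. Since $u=v$ is a constant multiple of $u(\omega x)$, every $\omega^i\nu$ is a root of $u$ of multiplicity $c-1\ge1$. Thus $\omega$ has finite order $q$, and $\varepsilon^q=1$ because $\varepsilon$ is a power of $\omega$. Therefore
\[
 \sum_{i=0}^{q-1}\varepsilon^i\delta(\omega^ix)=h(x)-\varepsilon^qh(\omega^qx)=0 .
\]
For $0<i<q$ the polynomial $\delta$ is divisible by $(x-\omega^i\nu)^{c-1}$, so the $i$th term is divisible by $(x-\nu)^{c-1}$. Hence so is the term with $i=0$.
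\end{proof}

\begin{example}
\label{kex}
Let $k=2$. In characteristic $0$, let $\omega$ have order $3$ and $A=J_1(1)\oplus J_2(\omega)\oplus J_3(\omega^2)$. The second alternative in (a) holds and the first does not. We obtain $\cC_\omega(\cC_{\omega,2}(A))=\F T^2$, whereas $\cC_\omega(\cC_\omega(A))\not\subseteq\F[A]$. Next let $\omega=-1$ and $A=J_5(1)\oplus J_3(-1)$. In characteristic $0$ we have $3\circ2=4$, and (b) holds. In characteristic $3$ we have $3\circ2=3$, and neither condition holds.
\end{example}

\section{Matrices with the same generalized centralizers}
\label{eqsec}

From now on $k=1$. By Theorem~\ref{ideal}(a), the sum of the images and the intersection of the kernels of the elements of $\cC_\omega(A)$ are
\[
 W_\omega(A)=\Ker u_\omega(A)=\Ker m_A(\omega^{-1}A),\qquad
 K_\omega(A)=u_{\omega^{-1}}(A)V=m_A(\omega A)V .
\]
The inclusion $\cC_\omega(A)\subseteq\cC_\omega(B)$ means that $B\in\cC_{\omega^{-1}}(\cC_\omega(A))$. By Theorem~\ref{structure}, after rescaling $h$, it holds if and only if some $h\in\F[x]$ satisfies
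\begin{equation}
 B=h(A)\ \text{on }W_\omega(A),\qquad \omega B\equiv h(\omega A)\pmod{K_\omega(A)}.
 \label{incl}
\end{equation}
The next theorem extends Thompson's criterion \cite[Theorem~2]{Thompson1969}, which covers the case $u_\omega=m$.

\begin{theorem}
\label{single}
Let $\omega\in\F^\times$ and $A,B\in M_n(\F)$. Then $\cC_\omega(A)=\cC_\omega(B)$ if and only if $W_\omega(A)=W_\omega(B)$, $K_\omega(A)=K_\omega(B)$, and \eqref{incl} holds for a polynomial $h$ that is injective on the roots of $u_\omega$ and whose derivative vanishes at no multiple root of $u_\omega$.
\end{theorem}

\begin{proof}
If $\cC_\omega(A)=\cC_\omega(B)$, the two pairs of subspaces agree, and \eqref{incl} holds for some $h$. By \eqref{incl} with $A$ and $B$ exchanged, $A$ is a polynomial in $h(A)$ on $W_\omega(A)$. The minimal polynomial of $A$ on this space is $u_\omega$, and Theorem~\ref{thompson} gives the conditions on $h$.

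Conversely, \eqref{incl} gives $\cC_\omega(A)\subseteq\cC_\omega(B)$, and Theorem~\ref{thompson} gives $h_1$ with $h_1(h(x))\equiv x\pmod{u_\omega}$. Now $u_\omega(A)$ vanishes on $W_\omega(A)$, and $u_\omega(\omega A)$ has the image $K_\omega(A)$. Hence $A=h_1(B)$ on $W_\omega(B)$ and $\omega A\equiv h_1(\omega B)\pmod{K_\omega(B)}$, which is \eqref{incl} for the reverse inclusion.
\end{proof}

For a nonempty set $\Omega\subseteq\F^\times$ we now put $u=u_\Omega$, $v=u_{\Omega^{-1}}$, and
\[
 W=\sum_{\omega\in\Omega}W_\omega(A)=\Ker u(A),\qquad K=\bigcap_{\omega\in\Omega}K_\omega(A)=v(A)V .
\]
Matrices that are $\Omega$-equivalent have the same spaces $W$ and $K$.

\begin{lemma}
\label{sets}
Let $\mathcal D$ be the space of the matrices $B$ with $\cC_\omega(A)\subseteq\cC_\omega(B)$ for all $\omega\in\Omega$.
\begin{enumerate}
\item[(a)] For $B\in\mathcal D$ there are polynomials $f$ and $g$ with $B=f(A)$ on $W$ and $B\equiv g(A)\pmod K$.
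\item[(b)] If $\Omega$ is symmetric, then $\mathcal D$ consists of the matrices $f(A)+Z$ in which $f$ satisfies (E1) and $Z\in\cJ(u,u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{incl}, $B$ acts on each $W_\omega(A)$ as a polynomial in $A$. Every endomorphism of the module $W$ preserves each $W_\omega(A)=\Ker u_\omega(A)$, and it therefore commutes with $B$ on $W$. Theorem~\ref{dct} gives $f$. The polynomial $g$ is obtained by transposition, since $\cC_\omega(A)^\top=\cC_{\omega^{-1}}(A^\top)$.

(b) Here $u=v$. Let $B=f(A)$ on $W$ and $B\equiv g(A)\pmod K$. For $X\in\cC_\omega(A)$ with $\omega\in\Omega$ we have
$BX-\omega XB=X(f(\omega A)-\omega g(A))$.
Hence $B\in\mathcal D$ exactly when
\begin{equation}
 f(\omega x)\equiv\omega g(x)\pmod{u_{\omega^{-1}}}\qquad\text{for all }\omega\in\Omega .
 \label{fg}
\end{equation}
For $f=g$ this is (E1). By (a), it remains to show that \eqref{fg} forces $u$ to divide $\delta=f-g$, since then $B-f(A)\in\cJ(u,u)$ and $f$ satisfies (E1).

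If we write \eqref{fg} for $\omega^{-1}$ and substitute $\omega x$ for $x$, we obtain $g(\omega x)\equiv\omega f(x)\pmod{u_{\omega^{-1}}}$. Thus
\begin{equation}
 \delta(\omega x)\equiv-\omega\delta(x)\pmod{u_{\omega^{-1}}}.
 \label{delta}
\end{equation}
Moreover $\delta(A)W\subseteq K$. Let $\lambda$ be a root of $u$ of multiplicity $\ell$. If $\ell=a(\lambda)$, then over $\Fbar$ we have $V_\lambda\subseteq W$ and $V_\lambda\cap K=\{0\}$, so that $(x-\lambda)^\ell$ divides $\delta$. Otherwise $\ell=a(\omega\lambda)<a(\lambda)$ for some $\omega\in\Omega$. Then $\omega\lambda$ is a root of $u$ of multiplicity $a(\omega\lambda)$, and $(x-\omega\lambda)^\ell$ divides $\delta$ by the first case. Since $(x-\lambda)^\ell$ divides $u_{\omega^{-1}}$, it divides $\delta$ by \eqref{delta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{twins}]
By Lemma~\ref{sets}(b), we may assume that $B=f(A)+Z$ with $Z\in\cJ(u,u)$ and that (E1) holds. We must show that the inclusions $\cC_\omega(A)\subseteq\cC_\omega(B)$ are equalities exactly when (E2) and (E3) hold. For this we may take $\F=\Fbar$.

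Suppose that they are equalities. By Lemma~\ref{sets}(a), $A$ and $B$ are polynomials in each other on $W$. If $\lambda$ is a root of $u$, then $\lambda$ and $f(\lambda)$ are eigenvalues of $A$ and $B$ on $W$. The space $W$ is the kernel of a polynomial in $A$, and also of a polynomial in $B$, so it contains the full eigenspaces of $A$ at $\lambda$ and of $B$ at $f(\lambda)$. Lemma~\ref{sametype} now gives (E2). If $\gamma$ and $\omega\gamma$ are eigenvalues of $B$, then $\gamma$ is an eigenvalue of $B$ on $W_{\omega^{-1}}(B)=W_{\omega^{-1}}(A)$. On this space $B=f(A)$, so $\gamma=f(\mu)$ for a root $\mu$ of $u_{\omega^{-1}}$. This is (E3).

Conversely, assume (E2) and (E3). Let $\lambda$ be a root of $u$ of multiplicity $\ell$. We claim that the list of the block sizes of $B$ at $f(\lambda)$ arises from that of $A$ at $\lambda$ by replacing each size greater than $\ell$ by a size that is at least $\ell$.

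If $\ell\ge2$, then $f'(\lambda)\ne0$. Otherwise $B-f(\lambda)I$ would vanish on $\Ker(A-\lambda I)^2\subseteq W$, contrary to (E2). Hence $A$ and $B=f(A)$ have the same block sizes on every submodule of $\Ker(A-\lambda I)^\ell$. Fix a Jordan decomposition of $V$ for $A$. Let $U$ be the sum of the blocks at $\lambda$ of size at most $\ell$, and let $U'$ be the sum of all other blocks, of which $r$ are at $\lambda$. Then $U\subseteq W$ and $K\subseteq U'$, so $B$ preserves $U$ and $U'$. On $U$ the block sizes of $A$ and $B$ agree. On $U'$ the matrix $B$ has exactly $r$ blocks at $f(\lambda)$ by (E2). On the subspace $U'\cap\Ker(A-\lambda I)^\ell$ it has $r$ blocks of size $\ell$. Hence each of its $r$ blocks on $U'$ has size at least $\ell$, and the claim follows.

Let $\omega\in\Omega$. If $\mu$ and $\omega\mu$ are eigenvalues of $A$, then both are roots of $u$, and $f(\omega\mu)=\omega f(\mu)$ by (E1). The map $(\mu,\omega\mu)\mapsto(f(\mu),\omega f(\mu))$ from such pairs for $A$ to such pairs for $B$ is injective by (E2) and surjective by (E3). Put $b=\min\{a(\mu),a(\omega\mu)\}$. Both $\mu$ and $\omega\mu$ have multiplicity at least $b$ in $u$, and at one of them $A$ has no block of size greater than $b$. By the claim, the block sizes at that eigenvalue are unchanged. At the other one, only sizes that are at least $b$ change, and they remain at least $b$. So no term $\min\{s,s'\}$ in Lemma~\ref{dimension} changes, and $\dim\cC_\omega(B)=\dim\cC_\omega(A)$.
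\end{proof}

\begin{example}
\label{twinex}
Let $\omega\ne0,1$ and $A=J_3(1)\oplus(\omega)$, which violates (T). For $\Omega=\{\omega,\omega^{-1}\}$ we have $u=(x-1)(x-\omega)$, and (E1) says that $f$ is congruent to a scalar multiple of $x$ modulo $u$. By Theorem~\ref{twins}, the twins of $A$ are the nonzero multiples of the matrices
\[
 \begin{bmatrix}1&b_1&b_2\\0&r&b_3\\0&0&1\end{bmatrix}\oplus(\omega)
\]
such that $b_1b_3\ne(r-1)b_2$, and $r=1$ or $r\notin\{0,\omega,\omega^2,\omega^{-1}\}$.
\end{example}

\section{Fields of arbitrary size}
\label{fieldsec}

The proof of Theorem~\ref{everyfield} needs only that $\F$ has two nonzero elements, and its hypotheses provide them.

\begin{lemma}
\label{conj}
Let $|\F|\ge3$, $d\ge2$, and $C\in M_d(\F)$. Some matrix outside $\F[C]$ has the same characteristic polynomial as $C$.
\end{lemma}

\begin{proof}
If $C$ is scalar, take $C+E_{12}$. Otherwise choose a vector $z$ such that $z$ and $Cz$ are linearly independent, and a row vector $\varphi$ with $\varphi z=0$ and $\varphi Cz=1$. The matrix $Z=z\varphi$ satisfies $Z^2=O$ and $ZCZ=Z$. Hence
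\[
 (I+tZ)C(I+tZ)^{-1}=C+t(ZC-CZ-tZ).
\]
If this matrix lies in $\F[C]$ for two nonzero values of $t$, then $Z\in\F[C]$. The image $\F z$ of $Z$ is then invariant under $C$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{everyfield}]
We begin with (b), and put $u=u_\Omega$. If $u(A)$ has rank at most $1$, then $\cJ(u,u)=\F u(A)$, and Theorem~\ref{twins} gives the assertion. Let the rank be at least $2$. Then $u\ne m$, so $1\notin\Omega$ and $|\F|\ge3$. We construct a matrix $B\notin\F[A]$ that is $\Omega$-equivalent to $A$. It will lie in $A+\cJ(u,u)$ and have the same spectrum as $A$. Then (E1) and (E3) hold with $f=x$, and only (E2) has to be checked.

Suppose that $K\cap W=\{0\}$. Then $V=W\oplus K$, and $u(A)$ is invertible on $K$. Let $B$ agree with $A$ on $W$, and let it act on $K$ as a map given by Lemma~\ref{conj} for the restriction of $A$ to $K$. No root of $u$ is an eigenvalue of $A$ or of $B$ on $K$, so (E2) holds.

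Suppose that $K\cap W\ne\{0\}$. This submodule contains a vector $w\ne0$ with $d(A)w=0$ for an irreducible factor $d$ of $u$. The row vectors that vanish on $W$ form a space of dimension at least $2$. By Lemma~\ref{rankone}, one of them, say $\varphi$, satisfies $w\varphi\notin\F[A]$. Put
\[
 B_t=A+tw\varphi\qquad(t\in\F^\times).
\]
Then $B_t\notin\F[A]$ and $B_t-A\in\cJ(u,u)$. The matrices $B_t$ and $A$ agree on $W$ and on $V/W$, so they have the same spectrum. For a root $\lambda$ of $u$, and over $\Fbar$, we have $\Ker(A-\lambda I)\subseteq W\subseteq\Ker\varphi$. Hence (E2) fails at $\lambda$ exactly when there is a vector $z\in\Fbar^n$ with
\begin{equation}
 (A-\lambda I)z=-tw,\qquad\varphi z=1 .
 \label{bad}
\end{equation}
If $d(\lambda)\ne0$, then $(x-\lambda)d$ divides $u$, and the first equation gives $u(A)z=0$, which contradicts the second. So $\lambda$ is a root of $d$. By applying an automorphism of $\Fbar$ over $\F$ to \eqref{bad}, we may take $\lambda$ to be one fixed root of $d$. If $(t,z)$ and $(t',z')$ solve \eqref{bad} for this root, then $t'z-tz'$ lies in $\Ker(A-\lambda I)$, and applying $\varphi$ gives $t'=t$. Thus (E2) fails for at most one $t$, and any other $t\in\F^\times$ gives the required matrix.

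We turn to (a), and put $u=u_\omega$ and $v=u_{\omega^{-1}}$. These polynomials have the same degree. Hence the conditions of Theorem~\ref{inclusion} for $k=1$ say that $u=v$ and that $u(A)$ has rank at most $1$. If they hold, apply that theorem with $\varepsilon=\omega^{-1}$. If $u=v$ and the rank is at least $2$, apply (b) with $\Omega=\{\omega,\omega^{-1}\}$, for which $u_\Omega=u$.

Finally, let $u\ne v$. The monic polynomials $m/u$ and $m/v$ are distinct and of equal degree. So there are distinct monic irreducible polynomials $d$ and $d'$ that divide $m/u$ and $m/v$, respectively. Let $U$ and $U'$ be the primary components of $V$ for $d$ and $d'$. Then $U\not\subseteq\Ker u(A)$ and $U'\cap v(A)V\ne\{0\}$. Hence there is a nonzero $Z\in\cJ(u,v)$ that maps $U$ into $U'$ and vanishes on all primary components other than $U$. We have $Z^2=ZAZ=O$, and $ZX=XZ=O$ for all $X\in\cC_\omega(A)$. Conjugation by $I+Z$ therefore fixes $\cC_\omega(A)$ pointwise, and the matrix
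\[
 B=(I+Z)A(I+Z)^{-1}=A+ZA-AZ
\]
satisfies $\cC_\omega(B)=\cC_\omega(A)$. If $B\in\F[A]$, then $ZA-AZ$ maps $U$ into $U\cap U'=\{0\}$. Then $Z$ is a nonzero module homomorphism from $U$ to $U'$, which is impossible because $d\ne d'$.
\end{proof}

The next example shows that for other sets $\Omega$ the size of the field can matter.

\begin{example}
\label{seven}
Let $\F=\F_7$, $\Omega=\{-1,2\}$, and $A=J_2(1)\oplus\diag(4,3)$. Then $\cC_2(A)=\F E_{13}$ and $\cC_{-1}(A)=\F E_{34}+\F E_{43}$. A comparison of entries shows that the space $\mathcal D$ of Lemma~\ref{sets} consists of the matrices
\[
 B=\begin{bmatrix}s&r\\0&t\end{bmatrix}\oplus\diag(4s,3s).
\]
In particular $\mathcal D\not\subseteq\F[A]$. Let such a $B$ be $\Omega$-equivalent to $A$. Then $s\ne0$, since otherwise $E_{33}\in\cC_2(B)$, and we may take $s=1$. If $t\ne1$, then $B$ is similar to $\diag(1,t,4,3)$. For $t=0,2,3,4,5,6$ the relations
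\[
 t=2t,\quad t=2\cdot1,\quad t=-4,\quad t=-3,\quad 3=2t,\quad t=-1,
\]
respectively, increase the dimension of $\cC_2(B)$ or of $\cC_{-1}(B)$. Hence $t=1$ and $B\in\F[A]$. Over $\F_{49}$, on the other hand, $s=1$ and any $t\notin\F_7$ give a matrix that is $\Omega$-equivalent to $A$ and is not a polynomial in $A$.
\end{example}

\section{Generalized centralizers up to similarity}
\label{simsec}

In this section $\F$ is perfect, $\Omega$ is arbitrary, and all spaces are extended to $\Fbar$. Let $W$ and $K$ be as in Lemma~\ref{sets}, let $Q=V/K$, and let $\rho\colon W\to Q$ be the natural map. Every $X\in\cC_\omega(A)$ with $\omega\in\Omega$ can be viewed as a map from $Q$ to $W$. Let $W(\lambda)$ and $Q(\lambda)$ be the generalized eigenspaces of $A$ on $W$ and on $Q$. For a vertex $\xi$ of $\Delta_\Omega(A)$ that arises from $\lambda$, put $W(\xi)=W(\lambda)$ if an arrow ends at $\xi$, and $W(\xi)=\{0\}$ otherwise. Likewise put $Q(\xi)=Q(\lambda)$ if an arrow starts at $\xi$, and $Q(\xi)=\{0\}$ otherwise. Then $W=\bigoplus_\xi W(\xi)$ and $Q=\bigoplus_\xi Q(\xi)$.

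Let $M$ be the nilpotent map that equals $\lambda^{-1}A-I$ on $V_\lambda$ for $\lambda\ne0$ and equals $A$ on $V_0$. Choose a basis of each $V_\lambda$ that consists of Jordan chains $e,Me,\ldots,M^{s-1}e$. We call the first $\min\{s,\beta(\lambda)\}$ vectors of a chain its head, and the last $\min\{s,\alpha(\lambda)\}$ vectors its tail. The tails form a basis of $W$, and the vectors outside the heads form a basis of $K$.

\begin{lemma}
\label{labels}
\begin{enumerate}
\item[(a)] If $\alpha(\lambda),\beta(\lambda)\ge1$, then $\lambda$ is split exactly when $\rho(W(\lambda))=\{0\}$.
\item[(b)] The label of $\xi$ is the termwise sum of the nonincreasing lists of the block sizes of $A$ on $W(\xi)$ and on $Q(\xi)/\rho(W(\xi))$, the lists being padded with zeros.
\item[(c)] For the arrow that comes from the eigenvalues $\mu$ and $\omega\mu$, the number $\min\{a(\mu),a(\omega\mu)\}$ is the smaller of the first entries of the labels at its two ends.
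\end{enumerate}
\end{lemma}

\begin{proof}
Write $\alpha=\alpha(\lambda)$ and $\beta=\beta(\lambda)$. For $\alpha,\beta\ge1$, the head and the tail of a chain of length $s$ meet exactly when $s<\alpha+\beta$. This gives (a). The tail has $\min\{s,\alpha\}$ vectors, and the head has $\min\{\max\{s-\alpha,0\},\beta\}$ vectors outside the tail. Both numbers are nondecreasing in $s$, and their sum is $\min\{s,\alpha+\beta\}$. This gives (b) for a vertex that is not split, and for the two halves of a split vertex (b) holds by definition. For (c), the first entry at the start lies between $\beta(\mu)$ and $a(\mu)$, and the first entry at the end lies between $\alpha(\omega\mu)$ and $a(\omega\mu)$. Both $\beta(\mu)$ and $\alpha(\omega\mu)$ are at least $\min\{a(\mu),a(\omega\mu)\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{diagram}]
Suppose that $S$ exists. Similar matrices have the same diagram, so we may assume that $A$ and $B$ are $\Omega$-equivalent. They then have the same $W$, $Q$, and $\rho$. By Lemma~\ref{sets}(a), they are polynomials in each other on $W$ and on $Q$. By Lemma~\ref{sametype}, they have the same generalized eigenspaces in $W$ and in $Q$. They also have the same block sizes on these spaces and on their quotients by invariant subspaces.

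By Lemma~\ref{labels}(a), the pairs $(W(\xi),Q(\xi))$ are determined by these two decompositions and by $\rho$. They are therefore the same for $A$ and $B$, which gives a bijection between the vertices. It commutes with $G$, because $\sigma\in G$ maps the pair of $\xi$ to the pair of $\sigma\xi$. It preserves labels by Lemma~\ref{labels}(b). It also preserves colored arrows. Indeed, by Lemma~\ref{dimension} there is an arrow of color $\omega$ from $\xi$ to $\xi'$ exactly when some element of $\cC_\omega(A)$ has a nonzero component $Q(\xi)\to W(\xi')$.

Conversely, let $\psi$ be an isomorphism as in the theorem. For a vertex $\xi$, let $\alpha_\xi$ and $\beta_\xi$ be the largest of the numbers in Lemma~\ref{labels}(c) over the arrows that end and start at $\xi$, respectively, or $0$ if there is no such arrow. By that lemma $\psi$ preserves these numbers. If $\xi$ arises from $\lambda$, then $\alpha_\xi=\alpha(\lambda)$ when an arrow ends at $\xi$, and $\beta_\xi=\beta(\lambda)$ when an arrow starts at $\xi$.

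We choose the Jordan chains compatibly with $G$. For one eigenvalue $\lambda$ in each orbit we take chains with entries in $\F(\lambda)$ and number them by nonincreasing length. We then transport them, with their numbering, by $G$.

To a vertex $\xi$ arising from $\lambda$ and to the $i$th chain at $\lambda$ we attach a list of vectors. It consists, in the order of the chain, of the tail if an arrow ends at $\xi$, together with the head if an arrow starts at $\xi$. Its length $l$ is the $i$th entry of the label of $\xi$. Its last $\min\{l,\alpha_\xi\}$ vectors are the ones in $W(\xi)$, and its first $\min\{l,\beta_\xi\}$ vectors are the ones outside $K$. These lists are pairwise disjoint, and they contain all heads and all tails. Denote the $j$th vector of the list by $e(\xi,i,j)$, so that $\sigma e(\xi,i,j)=e(\sigma\xi,i,j)$ for $\sigma\in G$. The remaining basis vectors span a $G$-stable subspace $E\subseteq K$. By Galois descent $E$ has a basis in $\F^n$.

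Make the same choices for $B$, and mark them by a prime. Since $\psi$ preserves labels, $\dim E=\dim E'$. Define $S$ by $Se(\xi,i,j)=e'(\psi\xi,i,j)$ and by a bijection between bases of $E$ and $E'$ that lie in $\F^n$. Then $S$ is invertible and commutes with $G$, so $S\in\GL_n(\F)$. By the description of the lists, $S$ maps $K$ onto $K'$, and it induces isomorphisms $W(\xi)\to W'(\psi\xi)$ and $Q(\xi)\to Q'(\psi\xi)$ that carry $M$ to $M'$.

By Lemma~\ref{dimension}, $\cC_\omega(A)$ is the direct sum, over the arrows $\xi\to\xi'$ of color $\omega$, of the spaces of the maps $\Phi\colon Q(\xi)\to W(\xi')$ with $A\Phi=\omega\Phi A$. Let the arrow come from $\mu$ and $\omega\mu$. If $\omega\mu=\mu$, then $\alpha(\mu)=\beta(\mu)=a(\mu)$, so $\mu$ is not split and the arrow is a loop. In this case $\mu=0$ or $\omega=1$, and the equation reads $M\Phi=\omega\Phi M$. If $\omega\mu\ne\mu$, the arrow is not a loop, and the equation reads $M\Phi=\Phi M$. Conjugation by $S$ preserves this description, and hence $S\cC_\omega(A)S^{-1}=\cC_\omega(B)$ for all $\omega\in\Omega$.
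\end{proof}

\begin{example}
Over $\mathbb Q$ let $\Omega=\{2\}$, $A=J_2(1)\oplus\diag(2,\frac12)$, and $B=\diag(3,1,2,\frac32)$. The eigenvalue $1$ of $A$ is split, and both diagrams consist of two disjoint arrows with all labels equal to $(1)$. In fact $\cC_2(A)=\cC_2(B)=\mathbb QE_{14}+\mathbb QE_{32}$. Thus a nonzero generalized centralizer need not determine whether the matrix is diagonalizable.
\end{example}

\begin{remark}
\label{imperfect}
Theorem~\ref{diagram} fails over imperfect fields. Let $\F=\F_3(s,t)$ and $\Omega=\{-1\}$, and let $C$ and $C'$ be the companion matrices of $x^3-s$ and $x^3-t$. The matrices $A=C\oplus(-C)$ and $B=C'\oplus(-C')$ have isomorphic diagrams, on which $G$ acts trivially. Here $W=V$. If $\cC_{-1}(A)$ and $\cC_{-1}(B)$ were similar, Lemma~\ref{sets}(a) would give an isomorphism of $\F$-algebras $\F[A]\cong\F[B]$. But $s$ is a cube in the first algebra and not in the second.
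\end{remark}

\section{Concluding remarks}
\label{concl}

Theorem~\ref{structure} answers Question~\ref{Q1} for every field, and Theorem~\ref{inclusion} decides when the answer consists of polynomials in $A$. Theorem~\ref{everyfield} answers Question~\ref{Q2} positively, and Example~\ref{seven} shows that this independence of the size of the field does not extend to all sets of scalars. Theorem~\ref{twins} answers Question~\ref{Q3} for every vertex.

Two problems are not solved here. Over imperfect fields Theorem~\ref{single} still decides whether two generalized centralizers are equal, but by Remark~\ref{imperfect} a classification up to similarity needs more data than the diagram and the action of $G$. For $k\ge2$, Theorems~\ref{structure} and~\ref{ideal} give necessary conditions for $\cC_{\omega,k}(A)=\cC_{\omega,k}(B)$, but we have not found a full criterion.

\begin{thebibliography}{99}

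\bibitem{AGPSY}
A.~Alahmadi, S.~P. Glasby, C.~E. Praeger, P.~Sol\'e, and B.~Yildiz, \emph{Twisted centralizer codes}, Linear Algebra Appl. \textbf{524} (2017), 235--249.

\bibitem{BW}
J.~R. Britnell and M.~Wildon, \emph{On types of matrices and centralizers of matrices and permutations}, J. Group Theory \textbf{17} (2014), 875--887; arXiv:1310.5261.

\bibitem{DGKM}
G.~Dolinar, A.~Guterman, B.~Kuzma, and O.~Markova, \emph{Double centralizing theorem with respect to $q$-commutativity relation}, J. Algebra Appl. \textbf{18} (2019), 1950003.

\bibitem{EK}
S.~Eliahou and M.~Kervaire, \emph{Sumsets in vector spaces over finite fields}, J. Number Theory \textbf{71} (1998), 12--39.

\bibitem{Jacobson}
N.~Jacobson, \emph{Lectures in abstract algebra. Vol.~II: Linear algebra}, Van Nostrand, 1953.

\bibitem{Kurosaki}
T.~Kurosaki, \emph{\"Uber die mit einer Kollineation vertauschbaren Kollineationen}, Proc. Imp. Acad. Tokyo \textbf{17} (1941), 24--28.

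\bibitem{RV}
P.~Raja and S.~M. Vaezpour, \emph{On $\omega$-commuting graphs and their diameters}, Math. Nachr. \textbf{284} (2011), 781--789.

\bibitem{Robinson}
D.~W. Robinson, \emph{Transformation commutators and the existence of the semisimple and nilpotent parts of a linear transformation}, Linear Algebra Appl. \textbf{4} (1971), 283--292.

\bibitem{Thompson1965}
R.~C. Thompson, \emph{Generalization of a well-known result in matrix theory}, Proc. Glasgow Math. Assoc. \textbf{7} (1965), 29--31.

\bibitem{Thompson1969}
R.~C. Thompson, \emph{On the matrices $A$ and $f(A)$}, Canad. Math. Bull. \textbf{12} (1969), 581--587.

\bibitem{ZZ}
H.~Zhang and C.~Zhu, \emph{Generalized centralizers and polynomial equivalence of matrices: answers to questions of Dolinar, Guterman, Kuzma, and Markova}, arXiv:2510.15932.

\end{thebibliography}

\end{document}
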